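\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ev}{\mathbb E_v}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bB}{\mathbf B}

\begin{document}

\title{TRANSVERSE LONG-RANGE ORDER OF PLANAR HEISENBERG FERROMAGNETS
WITH MIXED EASY-AXIS AND EASY-PLANE BONDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ising-Heisenberg ferromagnets on diamond-decorated lattices have a frustrated, disordered ground state. We ask whether it persists in the pure spin-1/2 Heisenberg model, where the Ising bonds acquire a transverse part of relative strength $\lambda$. For every $0<\lambda\le1$ and every anisotropy beyond the boundary of the saturated phase, we prove transverse long-range order on planar lattices with a sufficiently large, finite number $n$ of diamonds per bond. The order is present in every translation-invariant ground state, and the spontaneous magnetizations are found exactly as $n\to\infty$. The proof rests on an infrared estimate that needs no reflection positivity.
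\end{abstract}

\section{Introduction}

Purely ferromagnetic interactions can frustrate a quantum magnet if their anisotropies compete. Stre\v{c}ka and Ja\v{s}\v{c}ur \cite{SJ05} demonstrated this by solving planar models in which easy-plane XXZ pairs are coupled to Ising spins. Above a critical anisotropy each pair is antiferromagnetically correlated along the $z$ axis, and the Ising spins become free. They called this the disordered phase (DP). They asked whether such behaviour is common to all quantum models with mixed easy-axis and easy-plane bonds, and whether it persists in pure Heisenberg systems.

The DP has since been found in other Ising-Heisenberg models \cite{SE10,Mar22}. The closest work on the fully quantum problem is by Dmitriev, Krivnov and Vasilyev \cite{DKV26}. They obtained the exact boundary of the saturated phase on diamond-decorated lattices and the ground states on that boundary. They describe the adjacent region as a critical phase with $S^z=0$, without deciding whether it is ordered. The standard proofs of continuous symmetry breaking \cite{DLS78,KLS88} need reflection positivity, which is unavailable for a ferromagnetic longitudinal exchange (cf.\ \cite{Spe85}). Recent proofs beyond that setting treat the isotropic ferromagnet in three or more dimensions, the dilute three-dimensional Bose gas \cite{OAI26}, and the Hubbard model near a reflection-positive antiferromagnet \cite{MS26}. None of them covers the present models.

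Here we prove that, on planar lattices with sufficiently many pairs per bond, the transverse exchange replaces the DP by a transverse ferromagnet. The antiferromagnetic correlation inside the pairs survives, but the disorder does not. Like \cite{DLS78,KLS88}, we combine a susceptibility bound with a sum rule. We apply them, however, to squared ratios of ground-state amplitudes, for which both follow from positivity of the wave function. Reading off order from such amplitudes goes back to Penrose and Onsager \cite{PO56}. We also use coherent states \cite{Lie73}, hole filling \cite{Wid71}, exponential weights \cite{Agm82} (see also \cite{MS26}), and the selection of a state by a weak perturbation \cite{Isr79}.

Section \ref{sec:model} defines the models and derives the estimates. Section \ref{sec:result} contains the two theorems and their discussion, and Section \ref{sec:conc} states what remains open.

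\section{Model systems and basic estimates}
\label{sec:model}

Take a connected $\mathbb Z^2$-periodic lattice with a finite unit cell, such as the square, triangular or honeycomb lattice, on a torus of $L\times L$ cells. Each vertex $k$ carries a nodal spin $\mu_k$, and each bond carries $n$ pairs $(S_{i1},S_{i2})$. All spins are 1/2. Put $T_i=S_{i1}+S_{i2}$ and write $i\sim k$ if the bond of pair $i$ ends at $k$. The Hamiltonian is
\begin{align}
H={}&-J\sum_i\bigl[\Delta(S_{i1}^xS_{i2}^x+S_{i1}^yS_{i2}^y)+S_{i1}^zS_{i2}^z\bigr]\nonumber\\
&-J_{\rm I}\sum_{i\sim k}\bigl[\lambda(T_i^x\mu_k^x+T_i^y\mu_k^y)+T_i^z\mu_k^z\bigr]
-h\Bigl(\sum_k\mu_k^x+\sum_iT_i^x\Bigr).
\label{eq:H}
\end{align}
The interaction graph is planar whenever the underlying lattice is. At $\lambda=h=0$ this is model A of \cite{SJ05}, drawn there for $n=1$. For every $n$ its ground state is the DP when $\Delta>1+2J_{\rm I}/J$. We assume
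\begin{equation}
J,J_{\rm I}>0,\qquad 0<\lambda\le1,\qquad
\Delta>\Delta_c(\lambda)=1+2(1-\lambda^2)J_{\rm I}/J .
\label{eq:range}
\end{equation}
Here $\Delta_c(\lambda)$ is the boundary of the saturated phase, Eq.~(17) of \cite{DKV26} in our notation.

We choose units with $\lambda J_{\rm I}=\sqrt2$ and take $n$ large, $0<h\le n^{-50}$ and $L\ge n/\sqrt h$. Positive constants $c,C$ may change from line to line. They depend only on the lattice and the parameters in (\ref{eq:range}).

For use in Section \ref{sec:zero}, we allow $H$ to contain an extra function $V'$ of the $\mu_k^z$ and $T_i^z$. It must be invariant under translations and under permutations of the pairs on a bond. It must change by at most $1/n$ when one variable changes. Its mixed second differences in $T_i^z,T_j^z$ must be bounded by numbers $\zeta_{ij}$ with $\sum_{j\ne i}\zeta_{ij}\le1$. All estimates are uniform in $V'$.

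By the Perron-Frobenius theorem, $H$ has a unique normalized ground state $\psi$, positive in the $z$ basis. Call its energy $E$. It has all the symmetries just listed, and every pair is a triplet. We therefore work on the set $\Omega$ of configurations $\sigma$ with values $\mu_k=\pm\frac12$ and $T_i=0,\pm1$, and extend wave functions by zero outside $\Omega$. Up to a constant,
\begin{align*}
(H\Phi)(\sigma)&=V(\sigma)\Phi(\sigma)-\sum_gt_g\Phi(\sigma+g),\\
V&=D\sum_iT_i^2-J_{\rm I}\sum_{i\sim k}T_i\mu_k+V',\qquad D=J(\Delta-1)/2 .
\end{align*}
Let $\delta_i,\delta_k$ be the unit vectors that raise one variable. The \emph{moves} $g$ are the \emph{hops} $\pm(\delta_i-\delta_k)$, $i\sim k$, with $t_g=1$, and the \emph{field moves} $\pm\delta_i,\pm\delta_k$, with $h/2\le t_g\le h$. The eigenvalue equation reads
\begin{equation}
\sum_gt_ga_g(\sigma)=V(\sigma)-E,\qquad a_g(\sigma)=\psi(\sigma+g)/\psi(\sigma).
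\label{eq:eig}
\end{equation}
With $\nabla_g\chi(\sigma)=\chi(\sigma+g)-\chi(\sigma)$, real functions $\chi,\Phi$ satisfy
\begin{equation}
\langle\chi\Phi|H-E|\chi\Phi\rangle=\sum_\sigma\chi^2\Phi\,(H-E)\Phi
+\tfrac12\sum_{\sigma,g}t_g\Phi(\sigma)\Phi(\sigma+g)(\nabla_g\chi)^2 .
\label{eq:ims}
\end{equation}
For functions on $\Omega$ put $(F,G)=\sum\psi^2\bar FG$, $\|F\|^2=(F,F)$ and $\cE(F,G)=\langle F\psi|H-E|G\psi\rangle$. Then $\cE(F)=\cE(F,F)$ is the sum, over unordered pairs $\pm g$, of
\[
\cE^g(F)=t_g\sum_\sigma\psi(\sigma)\psi(\sigma+g)|\nabla_gF(\sigma)|^2 .
\]

\subsection{Local stability}

Define $\gamma\in(0,\pi/2)$ by
\begin{equation}
\tan\gamma=\frac{2\lambda J_{\rm I}}{D}=\frac{4\lambda J_{\rm I}}{J(\Delta-1)} .
\label{eq:gamma}
\end{equation}
The spin-1 operator $D(T^z)^2-\lambda J_{\rm I}T^x$ has a simple lowest eigenvalue $E_*=-\lambda J_{\rm I}\tan(\gamma/2)$. Its eigenvector $\phi_*$ has components $\sqrt{p_\alpha}$, where $p_0=\cos^2(\gamma/2)$ and $p_{\pm1}=\frac12\sin^2(\gamma/2)$, and it gives $\langle T^x\rangle=\sin\gamma$. Let $N_b^\alpha$ count the pairs on bond $b$ with $T_i=\alpha$. A box $U_r$ consists of the bonds in the cells within sup-distance $r$ of a given cell.

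\begin{lemma}\label{lem:stab}
As operators, $\sum_{b\in U_r}(N_b^\alpha-np_\alpha)^2\le Cn\,[H-E+(r+1)^2]$.
\end{lemma}

\begin{proof}
Apply Perron-Frobenius to the difference of the two sides. It then suffices to consider a positive unit vector $\Phi$ that is symmetric in the pairs on each bond.

\emph{Coherent states.} On the symmetric subspace of a bond, let $\Pi(d\phi)=\binom{n+2}{2}|\phi^{\otimes n}\rangle\langle\phi^{\otimes n}|\,d\phi$, with $\phi$ uniform on the unit sphere of $\mathbb C^3$. Schur's lemma for $n$ and $n+1$ copies gives $\int\Pi=1$ and
\begin{equation}
\sum_{i\in b}O_i=\int\bigl[(n+3)\langle\phi|O|\phi\rangle-\operatorname{Tr}O\bigr]\,\Pi(d\phi).
\label{eq:symbol}
\end{equation}
For $b=\{k,l\}$ define $d\nu=\langle\Phi|\Pi(d\phi)|\Phi\rangle$ and $\bm_k\,d\nu=\langle\Phi|\mu_k\Pi(d\phi)|\Phi\rangle$, so that $|\bm_k|\le\frac12$. Put $\bm=\bm_k+\bm_l$, $\tau=\langle\phi|T|\phi\rangle$ and $\bB=J_{\rm I}(\lambda\tau^x,\lambda\tau^y,\tau^z)$. The exchange energy of the bond is $nE_*+X_b+O(1)$, where
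\[
X_b=n\int f\,d\nu,\qquad f=\langle\phi|D(T^z)^2-E_*|\phi\rangle-\bm\cdot\bB .
\]
Let $\be$ be the unit vector along $\tau^\perp=(\tau^x,\tau^y,0)$, chosen arbitrarily in the plane if $\tau^\perp=0$. Let $\phi_\be$ be $\phi_*$ rotated about $z$ to that direction. We claim that
\begin{equation}
1-\bm\cdot\be\le Cf,\qquad 1-|\langle\phi|\phi_\be\rangle|^2\le Cf .
\label{eq:f}
\end{equation}

Put $\Gamma=D-E_*$. Then $\Gamma|E_*|=\lambda^2J_{\rm I}^2$, and (\ref{eq:range}) gives $\Gamma>J_{\rm I}$. For $0\le\vartheta\le\pi$,
\begin{align*}
&D(T^z)^2-E_*-\Gamma\cos\vartheta\,T^z-\lambda J_{\rm I}\sin\vartheta\,T^x=\sum_\pm|x_\pm\rangle\langle x_\pm|,\\
&|x_\pm\rangle=\sqrt{\Gamma(1\mp\cos\vartheta)}\,|{\pm1}\rangle-\sqrt{|E_*|(1\pm\cos\vartheta)/2}\,|0\rangle .
\end{align*}
Rotating about $z$ and optimizing over $\vartheta$, we see that the first term of $f$ is at least $[|\bB|^2+(\Gamma^2-J_{\rm I}^2)(\tau^z)^2]^{1/2}$. Hence $f\ge c(\tau^z)^2+|\bB|-\bm\cdot\bB\ge0$. If $|\bB|\le|E_*|/2$, then $f\ge|E_*|/2$ and (\ref{eq:f}) is trivial. Otherwise, with $\hat\bB=\bB/|\bB|$,
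\[
1-\bm\cdot\be\le2(1-\bm\cdot\hat\bB)+|\hat\bB-\be|^2\le2(1-\bm\cdot\hat\bB)+2(\hat B^z)^2\le Cf .
\]
For the second inequality write
\[
f=\langle\phi|D(T^z)^2-\lambda J_{\rm I}\be\cdot T-E_*|\phi\rangle
+\lambda J_{\rm I}|\tau^\perp|(1-\bm\cdot\be)-J_{\rm I}m^z\tau^z .
\]
Since $|m^z\tau^z|\le1-\bm\cdot\be+(\tau^z)^2\le Cf$, the gap above $E_*$ completes the proof of (\ref{eq:f}).

\emph{A trial state.} Given a box $U$, put all its pairs in the state $\phi_*$. Polarize along $x$ every nodal spin whose bonds all lie in $U$. Give a configuration $\sigma'$ of the remaining spins the amplitude $|\Phi(\cdot,\sigma')|$, the Euclidean norm over the replaced spins. By Cauchy-Schwarz, terms acting only on the remaining spins do not increase. The field and $V'$ cost at most $C|U|$. A bond $b\in U$ now has energy
\[
nE_*+n\lambda J_{\rm I}\sin\gamma\sum_{k\in b}\bigl(\tfrac12-\langle\mu_k^x\rangle_{\rm trial}\bigr).
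\]
The operator $W=\int(e^x+ie^y)\,\Pi(d\phi)$ is a contraction acting on the replaced pairs of $b$. If $k\in b$ was not replaced, Cauchy-Schwarz therefore gives
\[
\langle\mu_k^x\rangle_{\rm trial}\ge\operatorname{Re}\langle\Phi|\mu_k^-W|\Phi\rangle
=\int\bm_k\cdot\be\,d\nu\ge\tfrac12-CX_b/n .
\]

Such bonds lie within a fixed distance $r_0$ of the edge of $U$. Write $X(r)=\sum_{b\in U_r}X_b$ and $\varepsilon=\langle\Phi|H-E|\Phi\rangle$. The trial energy is at least $E$, so
\[
X(r+r_0)\le\varepsilon+C[X(r+r_0)-X(r)]+C(r+1)^2 .
\]
Thus $X(r)\le(1-1/C)X(r+r_0)+\varepsilon+(r+1)^2$. Since $X$ is bounded on the torus, iteration gives
\begin{equation}
X(r)\le C[\varepsilon+(r+1)^2].
\label{eq:X}
\end{equation}
Finally, $|\int a(\phi)\Pi(d\phi)\Phi|^2\le\int|a|^2d\nu$ for every function $a$. With (\ref{eq:symbol}) and (\ref{eq:f}) this yields $\langle(N_b^\alpha-np_\alpha)^2\rangle\le CnX_b+C$.
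\end{proof}

\subsection{Shifted amplitudes}

For an integer vector $v$ define
\[
\Phi_v(\sigma)=\psi(\sigma)^2/\psi(\sigma+v)\quad\text{if }\sigma,\sigma+v\in\Omega,
\]
and $\Phi_v=0$ otherwise. Let $U$ be the set of translates of one bond in a box $U_r$, where $0\le r\le L$. We use the weights
\[
w=e^{\theta N},\qquad N=\sum_{b\in U}(np_\alpha-N_b^\alpha),\qquad0\le\theta\le1 .
\]
Put $M_w(v)=\sum w\Phi_v^2$ and omit the subscript when $\theta=0$. The quantity we shall eventually bound is
\[
M=\max_{u\in\cB}M(u)\ge M(0)=1,\qquad\cB=\{0\}\cup\{\delta_i\}\cup\{\delta_k\}.
\]

Let $\Ev$ denote expectation under $w\Phi_v^2/M_w(v)$, and put $a'_g(\sigma)=a_g(\sigma+v)$. A move changes $w$ by a factor less than 3. The definitions and H\"older's inequality give
\begin{equation}
\Ev a_g\le\Bigl[\frac{3M_w(v-g)}{M_w(v)}\Bigr]^{1/4},\qquad
\Ev[(a_g')^{-2};\,a_g'>0]\le\frac{M_w(v+g)}{M_w(v)} .
\label{eq:holder}
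\end{equation}
Using (\ref{eq:eig}) at $\sigma$ and at $\sigma+v$, we find on the support of $\Phi_v$
\begin{equation}
\frac{(H-E)\Phi_v}{\Phi_v}=V(\sigma+v)-V(\sigma)+\sum_gt_gd_g,\quad
d_g=\begin{cases}-(a_g-a'_g)^2/a'_g,&a'_g>0,\\2a_g,&a'_g=0.\end{cases}
\label{eq:sub}
\end{equation}
Always $d_g\le2a_g-a_g'$. Moreover, $d_g\le0$ unless $g$ and $v$ change some variable in the same direction. At most $Cn|U|$ moves change $w$. By (\ref{eq:ims}), the mean $\varepsilon_v$ of $H-E$ in the state $\sqrt w\,\Phi_v$ therefore satisfies
\begin{equation}
0\le\varepsilon_v\le\Ev\Bigl[V(\sigma+v)-V(\sigma)+\sum_gt_gd_g\Bigr]+C\theta^2n|U| .
\label{eq:energy}
\end{equation}

\begin{lemma}\label{lem:tail}
We have $M\le C\max\{1,\max_iM(\delta_i)\}$. There is a constant $\theta\in(0,1]$ such that, for all $u\in\cB$,
\begin{equation}
\sum_{\sigma:\,N\ge p_1n|U|/2}\Phi_u^2\le e^{-\theta p_1n|U|/2}M_w(u)\le CMe^{-cn|U|}.
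\label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M(\theta)$ be the largest of the numbers $M_w(0)$, $M_w(\delta_i)$ and $M_w(\delta_k)/A$, where $A$ is a large constant. Let $v$ attain it.

If $v=0$, the expectation in (\ref{eq:energy}) vanishes. If $v=\delta_i$, only the three moves raising $T_i$ can have $d_g>0$. For these $v-g\in\cB$, so the expectation is at most $C$ by (\ref{eq:holder}). If $v=\delta_k$, it is at most
\[
C+\sum_{i\sim k}\Ev\bigl[2a_{\delta_k-\delta_i}-a'_{\delta_i-\delta_k}-J_{\rm I}T_i\bigr].
\]
Here $\Ev a_{\delta_k-\delta_i}\le(3/A)^{1/4}$. Also $a'_{\delta_i-\delta_k}+J_{\rm I}T_i\ge J_{\rm I}$, except when $0<a'_{\delta_i-\delta_k}<2J_{\rm I}$. By (\ref{eq:holder}) this exception has probability at most $4J_{\rm I}^2/A$. For large $A$, each summand is thus at most $-J_{\rm I}/2$. At $\theta=0$ this contradicts $\varepsilon_v\ge0$ for large $n$, which proves the first claim.

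In every case $\varepsilon_v\le C+C\theta^2n|U|$. Lemma \ref{lem:stab} then gives, for almost every $\theta$,
\[
\frac{d}{d\theta}\ln\mathcal M=\Ev N\le Cn|U|(\theta+n^{-1/2}).
\]
Integrating up to a small constant $\theta$ proves (\ref{eq:tail}).
\end{proof}

Call a bond \emph{good} if $N_b^\alpha\ge p_1n/2$ for all $\alpha$, and \emph{bad} otherwise. Call a pair \emph{open} if $T_i<1$. The bound (\ref{eq:tail}) covers the event that a given bond is bad, and the event that at most one pair in $U$ is open.

We also need the following \emph{ordering rule}. If two configurations in $\Omega$ differ by $g_1+\dots+g_m$, then some of these moves, each used at most once, form a path between them inside $\Omega$. To see this, draw each move as an arrow from the variable it lowers to the one it raises. Attach field moves to a reservoir that is never empty or full, and delete directed cycles. Take a maximal directed path. Its first vertex is not at its minimum. If no arrow of the path were allowed, every later vertex would be at its maximum, which is impossible for the last one. Perform an allowed move and repeat.

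Let $Z_m$ be the maximum of $M_w(u+g_1+\dots+g_l)\,t_{g_1}^2\cdots t_{g_l}^2$ over $u\in\cB$, $l\le m$ and all moves.

\begin{lemma}\label{lem:compare}
For $|U|=1$ and $m\ge1$, $Z_m\le(Cnm)^{10m}Z_0$. Moreover, $M(u+g)\le Cn^{1/4}M$ for every $u\in\cB$ and every hop $g$.
\end{lemma}

\begin{proof}
Put $\rho_m=Z_m/Z_{m-1}\ge1$. Suppose $\rho_m>1$, and let $v=u+g_1+\dots+g_m$ attain $Z_m$. No $g_l$ lowers the variable raised by $u$, since otherwise $u+g_l\in\cB$ and $\rho_m=1$. Hence $\sigma+u\in\Omega$ on the support of $\Phi_v$. Consider the last step of a path from $\sigma+u$ to $\sigma+v$. It shows that, for some $g\in\{g_1,\dots,g_m\}$, the event $\mathcal A=\{a'_{-g}>0\}$ has probability at least $1/m$.

Let $\cN$ consist of the moves that change a variable touched by $u,g_1,\dots,g_m$. There are at most $Cnm$ of them. By (\ref{eq:energy}) and (\ref{eq:holder}),
\begin{equation}
\sum_{g'\in\cN}t_{g'}\Ev a'_{g'}\le Cnm+2\sum_{g'\in\cN}t_{g'}\Ev a_{g'}\le Cnm\,\rho_{m+1}^{1/4}.
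\label{eq:rates}
\end{equation}
H\"older's inequality and (\ref{eq:holder}) also give
\begin{equation}
\Pr(\mathcal A)^3\le\Ev[a'_{-g};\mathcal A]^2\,\Ev[(a'_{-g})^{-2};\mathcal A]
\le t_g^2\,\Ev[a'_{-g};\mathcal A]^2/\rho_m .
\label{eq:three}
\end{equation}
Thus $\rho_m\le Cn^2m^5\rho_{m+1}^{1/2}$, which also holds if $\rho_m=1$. In finite volume $Z_m$ is bounded, so $\rho_m\to1$. Iteration yields $\rho_m\le Cn^4m^{10}$ and the first claim.

For the second claim take $\theta=0$, and define $\tilde Z_m,\tilde\rho_m$ using hops only. Repeat the argument for $m\le9$. Equation (\ref{eq:rates}) remains true with $\tilde\rho_{m+1}$, because a field move has $t_{g'}\Ev a_{g'}\le Ch^{1/2}(Z_{10}/M)^{1/4}\le C$.

By the weighted first claim and (\ref{eq:tail}), the bond of $g$ is bad with probability at most $Cn^{90}e^{-cn}$. Remove this event from $\mathcal A$. On the remainder, permutation symmetry supplies at least $cn$ hops $g'\in\cN$ with $a'_{g'}=a'_{-g}$. Hence (\ref{eq:rates}) gives $\Ev[a'_{-g};\mathcal A]\le C\tilde\rho_{m+1}^{1/4}$, and (\ref{eq:three}) gives $\tilde\rho_m\le C\tilde\rho_{m+1}^{1/2}$. Since $\tilde\rho_{10}\le Cn^{100}$, we obtain $\tilde\rho_1\le Cn^{100/512}\le Cn^{1/4}$.
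\end{proof}

\subsection{Insertion densities}

From now on $\theta=0$. Put $r_i(\omega)=\psi(\omega-\delta_i)/\psi(\omega)$ and $R_i=r_i^2$. Then $(R_i\psi)(\sigma+\delta_i)=\Phi_{\delta_i}(\sigma)$, so $\|R_i\|^2=M(\delta_i)$. Suppose $|\chi|\le\chi_0$, and that at most $m$ moves change $\chi$, each by at most $\chi_1$. Shifting the argument by $\delta_i$ changes $V$ by at most $C$, and only three moves have $d_g>0$. Hence (\ref{eq:ims}), (\ref{eq:holder}) and (\ref{eq:sub}) give
\begin{equation}
\cE(\chi R_i)\le CM(\chi_0^2+m\chi_1^2).
\label{eq:chi}
\end{equation}

Choose a bond, and let $b_y$ be its translate to cell $y$. We define weights $q_y^s(\sigma,i)$ for raising an open pair near $y$.
\begin{itemize}
\item For $s=0$, each of the $K$ open pairs on $b_y$ has weight $1/\max\{K,p_1n/2\}$.
\item For $1\le s\le L$, inspect the bonds $b_z$ with $|z-y|\le s$ by increasing distance, in a translation-covariant order. Choose uniformly among the open pairs on the first bond that has one. If none has, the insertion \emph{fails} and $q_y^s=0$.
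\end{itemize}
Let $S_y$ be the set of pairs on these bonds, and set
\[
Q_yF(\sigma)=\sum_iq_y^s(\sigma,i)F(\sigma+\delta_i),\qquad
R_y^s(\omega)=\sum_iq_y^s(\omega-\delta_i,i)R_i(\omega).
\]
Then $(R_y^s,F)=\sum\psi^2Q_yF$. A pair at distance $r\ge1$ is used only if no inspected pair within distance $r-1$ is open. Also, $q^0_y=q^L_y$ when $b_y$ is good. The triangle inequality and (\ref{eq:tail}) therefore give
\begin{equation}
\|R_y^L-R_y^s\|^2\le CMe^{-cn(s+1)^2}.
\label{eq:trunc}
\end{equation}

Write $K_0=Cn^{-3/4}$ and $K_s=(ns)^{Cs}$ for $s\ge1$. Apply (\ref{eq:chi}) to each term of $R_y^s$. For $s=0$ we may take $\chi_0=C/n$, $\chi_1=C/n^2$ and $m=Cn$. This gives
\begin{equation}
\cE(R_y^0)\le CM,\qquad\cE(R_y^s)\le K_sM\quad(s\ge1).
\label{eq:local}
\end{equation}
Let $\cE_y$ be the sum of $\cE^g$ over moves within distance $C(s+1)$ of $y$, so that $\sum_y\cE_y\le C(s+1)^2\cE$. The next lemma is our susceptibility bound.

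\begin{lemma}\label{lem:transport}
For adjacent cells $y,z$ we can write $R_y^s-R_z^s=G_y+G_y'$, where
\[
|(G_y,F)|^2\le K_sM\,\cE_y(F)\ \text{ for all }F,\qquad\|G_y'\|^2\le CMe^{-cn(s+1)^2}.
\]
The same holds for $R_y^0-1$, with $K_0$ replaced by $C/h$.
\end{lemma}

\begin{proof}
Sums run over those $\sigma$ for which all displayed configurations lie in $\Omega$. Two applications of Cauchy-Schwarz give
\begin{equation}
\sum_\sigma\psi(\sigma)\psi(\sigma+g_0)|\nabla_gF(\sigma+v)|
\le[M(v)M(v+g-g_0)]^{1/4}\,[\cE^g(F)/t_g]^{1/2}.
\label{eq:step}
\end{equation}

For $s=0$, join $b_y$ to $b_z$ by a fixed chain of bonds. Assign to $G'_y$ the contribution of those $\sigma$ in which a bond of the chain is bad. It is bounded by (\ref{eq:tail}). For the other $\sigma$, telescope $Q_yF-Q_zF$ through the uniform averages over open pairs along the chain. Let $i,j$ be open pairs on consecutive bonds meeting at $k$. Two hops lead from $\sigma+\delta_i$ to $\sigma+\delta_j$. They pass through $\sigma+\delta_k$ if $\mu_k=-\frac12$, and through $\sigma+\delta_i+\delta_j-\delta_k$ otherwise. Each $(i,j)$ has weight at most $C/n^2$. By (\ref{eq:step}) with $g_0=0$ and Lemma \ref{lem:compare},
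\[
|(G_y,F)|\le C(n^{1/4}M)^{1/2}\,\frac1n\sum_g\cE^g(F)^{1/2},
\]
where the sum has at most $Cn$ terms. Cauchy-Schwarz gives the claim.

For $R_y^0-1$ take $G_y'=\sum_iq_y^0-1$, which vanishes when $b_y$ is good. Bound the rest by (\ref{eq:step}) with $v=g_0=0$ and $g=\delta_i$.

Now let $s\ge1$, and let $i,i'$ be pairs within distance $s+1$ of $y$. Let $g_0$ be a move changing such a pair, or let $g_0=0$ with $t_0=1$. We claim that
\begin{equation}
t_{g_0}\sum_\sigma\psi(\sigma)\psi(\sigma+g_0)\,|F(\sigma+g_0+\delta_{i'})-F(\sigma+\delta_i)|
\le[K_sM\cE_y(F)]^{1/2}.
\label{eq:chain}
\end{equation}
Write $\delta_{i'}-\delta_i$ as a sum of at most $Cs$ hops along a fixed lattice path. Apply the ordering rule to these hops and $g_0$. There are at most $2^{Cs}$ possibilities for a step $\sigma+v\to\sigma+v+g$. In each, $v$ is $\delta_i$ plus the earlier moves, and $v+g-g_0$ is $\delta_{i'}$ minus the later ones. The product of the amplitudes $t$ along the path is at least $t_{g_0}$. So (\ref{eq:step}) and Lemma \ref{lem:compare} prove (\ref{eq:chain}).

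Assign to $G_y'$ those $\sigma$ for which either insertion fails, and use (\ref{eq:tail}). The rest is bounded by (\ref{eq:chain}) with $g_0=0$, summed over $i,i'$.
\end{proof}

The following lemma plays the part of a sum rule. It is the step that makes two dimensions accessible.

\begin{lemma}\label{lem:sum}
For $s\ge1$ and a square $\Lambda$ of $\ell^2$ cells, $\ell\le L$,
\[
\cE\Bigl(\ell^{-2}\sum_{y\in\Lambda}R_y^s\Bigr)\le K_sM\bigl(\ell^{-1}+e^{-cns^2}\bigr).
\]
\end{lemma}

\begin{proof}
Drop the index $s$ and let $|y-z|>2s$, so that $S_y\cap S_z=\emptyset$. We have
\[
\cE(R_y,R_z)=\sum_\omega\psi^2R_yR_z\,(V-E)-\sum_{\omega,g}t_g\psi(\omega)\psi(\omega+g)R_y(\omega)R_z(\omega+g).
\]
Expand the first sum over $i\in S_y$ and $j\in S_z$. Since $V-V'$ is additive in $T_i$ and $T_j$, (\ref{eq:eig}) shows that $V(\omega)-E$ equals
\begin{equation}
\sum_gt_g\bigl[-a_g(\omega)+2a_g(\omega-\delta_j)+2a_g(\omega-\delta_i)-2a_g(\omega-\delta_i-\delta_j)\bigr]
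\label{eq:four}
\end{equation}
up to an error of at most $2\zeta_{ij}$. Substitute this in the $(i,j)$ term, and let $t_gY_g$ collect all contributions of $g$ and $-g$. Then $Y_g$ is symmetric in $y,z$, and
\[
\cE(R_y,R_z)\le\sum_{\pm g}t_gY_g+2M\sum_{i\in S_y,\,j\in S_z}\zeta_{ij}.
\]

A move changes at most one pair, so by symmetry we may assume that $g$ does not touch $S_z$. Put $f_j(\omega)=q_z(\omega-\delta_j,j)^{1/2}r_j(\omega)$ and $P_j=Q_y(f_j^2)$, so that $R_z=\sum_jf_j^2$. The factor $q_z$ and the condition $f_j>0$ are unchanged by $g$ and by $\delta_i$. Where $f_j>0$,
\[
a_g(\omega-\delta_j)=a_g(\omega)f_j(\omega+g)/f_j(\omega).
\]
Hence the first two terms of (\ref{eq:four}) and the off-diagonal sum combine into
\[
-\sum_{j,\omega}\psi(\omega)\psi(\omega+g)R_y(\omega)(\nabla_gf_j)^2 .
\]
With $\sigma=\omega-\delta_i$, the last two terms give
\[
2\sum_{j,\sigma}\psi(\sigma)\psi(\sigma+g)P_j(\sigma)\bigl[1-f_j(\sigma+g)/f_j(\sigma)\bigr].
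\]
Add the terms for $-g$ and use $Px+P'/x\ge2\sqrt{PP'}$. We obtain
\begin{equation}
Y_g\le\sum_{j,\sigma}\psi(\sigma)\psi(\sigma+g)
\Bigl\{2\bigl(\nabla_g\sqrt{P_j}\bigr)^2-[R_y(\sigma)+R_y(\sigma+g)](\nabla_gf_j)^2\Bigr\}.
\label{eq:Y}
\end{equation}

\emph{Moves not touching $S_y$.} Here $q_y$ is unchanged by $g$. The triangle inequality gives $(\nabla_g\sqrt{P_j})^2\le\sum_iq_y(\sigma,i)[\nabla_gf_j(\sigma+\delta_i)]^2$. With $\omega=\sigma+\delta_i$,
\[
2\psi(\sigma)\psi(\sigma+g)\le\psi(\omega)\psi(\omega+g)\,[R_i(\omega)+R_i(\omega+g)].
\]
The negative term of (\ref{eq:Y}) therefore dominates, and $Y_g\le0$.

\emph{Moves touching $S_y$.} There are at most $Cns^2$ of them. Drop the negative term and use $(\nabla_g\sqrt{P_j})^2\le|\nabla_gQ_yR_j|$. If the insertion succeeds at both $\sigma$ and $\sigma+g$, apply (\ref{eq:chain}) with $F=R_j$ and $g_0=g$. Suppose it succeeds only at $\sigma$; the opposite case is symmetric. Then $S_y$ has exactly one open pair $i$, and $g$ raises it, so $\delta_i-g\in\cB$. By Cauchy-Schwarz and (\ref{eq:tail}), these $\sigma$ contribute at most
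\[
C\|R_j\|\,\bigl[Me^{-cns^2}M(\delta_i-g)\bigr]^{1/4}\le CMe^{-cns^2/4}.
\]

Altogether,
\[
\sum_{\pm g}t_gY_g\le K_s\sqrt M\Bigl[\sum_{j\in S_z}\cE_y(R_j)^{1/2}+\sum_{i\in S_y}\cE_z(R_i)^{1/2}\Bigr]+K_sMe^{-cns^2}.
\]
By (\ref{eq:chi}) and Cauchy-Schwarz, $\sum_{y\in\Lambda}\cE_y(R_j)^{1/2}\le C\ell s\sqrt M$. Now average over $y,z\in\Lambda$. The terms $\zeta_{ij}$ contribute at most $K_sM\ell^{-2}$. So do the cells with $|y-z|\le2s$, by (\ref{eq:local}).
\end{proof}

\section{Results and Discussion}
\label{sec:result}

We treat first an infinitesimal transverse field and then strictly zero field. The second case is needed to distinguish true order from the response of free spins.

\subsection{Spontaneous magnetization}

\begin{theorem}\label{thm:field}
Assume (\ref{eq:range}), define $\gamma$ by (\ref{eq:gamma}), and let $\eta>0$. There is $n_0$ such that, for $n\ge n_0$, $0<h\le n^{-50}$ and $L\ge n/\sqrt h$, the ground-state expectations
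\[
\langle\mu_k^x\rangle,\qquad\langle S_{i1}^x\rangle,\qquad\langle S_{i1}^xS_{i2}^x\rangle,\qquad\langle S_{i1}^zS_{i2}^z\rangle
\]
lie within $\eta$ of $\frac12$, $\frac12\sin\gamma$, $\frac14$ and $-\frac14\cos\gamma$, respectively. In particular, for each fixed large $n$ both magnetizations stay positive when $L\to\infty$ and then $h\downarrow0$.
\end{theorem}

\begin{proof}
\emph{Infrared estimate.} Put $\hat R^s(\xi)=L^{-2}\sum_ye^{-i\xi\cdot y}R_y^s$, and let $|\xi|$ be the sup-norm on $(-\pi,\pi]^2$. For $\xi\ne0$, take the Fourier transform of Lemma \ref{lem:transport} in the direction of the larger component of $\xi$. Test it against $F=\hat R^s(\xi)$. Since $\sum_y\cE_y\le C(s+1)^2\cE$,
\begin{equation}
\|\hat R^s(\xi)\|^2\le\frac{[K_sM\,\cE(\hat R^s(\xi))]^{1/2}}{L|\xi|}+\frac{C\|\hat G'(\xi)\|^2}{|\xi|^2}.
\label{eq:ir}
\end{equation}
A nonempty shell $I_m=\{\pi2^{-m-1}<|\xi|\le\pi2^{-m}\}$ has at most $CL^24^{-m}$ points. Parseval's identity, (\ref{eq:trunc}) and (\ref{eq:ir}) give
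\begin{equation}
\sum_{\xi\in I_m}\|\hat R^L(\xi)\|^2\le\Bigl[K_sM\sum_{\xi\in I_m}\cE(\hat R^s(\xi))\Bigr]^{1/2}+C4^mMe^{-cn(s+1)^2}.
\label{eq:shell}
\end{equation}
We may choose $s$ separately in each shell.

For $m\le n^{1/4}$ take $s=0$. By (\ref{eq:local}), each such shell contributes at most $CMn^{-3/8}$.

For $m>n^{1/4}$ take $s=\lceil\sqrt m\rceil$. For large $n$, $K_s\le\exp(C\sqrt m\ln m)\le2^{m/4}$. Averaging over a square of side $\ell=2^m$ multiplies each mode in $I_m$ by a factor of modulus at least $(2/\pi)^2$. Lemma \ref{lem:sum} therefore bounds the inner sum in (\ref{eq:shell}) by $K_sM2^{-m}$. The shell contributes at most $CM2^{-m/4}$.

At $\xi=0$, the last statement of Lemma \ref{lem:transport} and (\ref{eq:local}) give in the same way
\[
\|\hat R^0(0)-1\|^2\le CM/(L\sqrt h)+CMe^{-cn}.
\]
Summing all modes and using (\ref{eq:trunc}) again, we find for every choice of the bond $b_y$
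\begin{equation}
\|R_y^0-1\|^2\le CMn^{-1/8}.
\label{eq:var}
\end{equation}

\emph{Bound on $M$.} Choose $b=b_y$ to contain a pair $i$ with the largest $M(\delta_i)$. We have $R_y^0\ge n^{-1}\sum_{j\in b}R_j$, and $R_j=R_i$ whenever $T_j=T_i$. With $\Psi_\alpha=1_{\{T_i=\alpha\}}R_i\psi$, permutation symmetry gives
\[
\|R_y^0\|^2\ge\frac1n\sum_\alpha\langle\Psi_\alpha|N_b^\alpha|\Psi_\alpha\rangle .
\]
By Lemma \ref{lem:stab},
\[
N_b^\alpha\ge\frac{np_\alpha}{2}-\frac{(N_b^\alpha-np_\alpha)^2}{2np_\alpha}\ge cn-C(H-E+1).
\]
With (\ref{eq:chi}) this yields $\|R_y^0\|^2\ge cM(\delta_i)-CM/n$. Lemma \ref{lem:tail} and (\ref{eq:var}) now imply $M\le C+CMn^{-1/8}$. Hence $M\le C$ for large $n$. By (\ref{eq:var}), $\|R_y^0-1\|\to0$ on every bond as $n\to\infty$, uniformly in $h$, $L$ and $V'$.

\emph{Limiting values.} On any bond define, for $\alpha=0,1$,
\[
F_\alpha=\frac{1}{n\sqrt{p_\alpha p_{\alpha-1}}}\sum_{i\in b:\,T_i=\alpha}r_i .
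\]
The vector $F_\alpha\psi$ is obtained by applying to $\psi$ the bond average of $|\alpha\rangle\langle\alpha-1|/\sqrt{p_\alpha p_{\alpha-1}}$. In particular $\|F_\alpha\|\le C$. In $\phi_\be$ this operator has expectation $e^x+ie^y$ for both values of $\alpha$. For $\Phi=\psi$, (\ref{eq:X}) gives $\int f\,d\nu\le C/n$. Thus (\ref{eq:symbol}) and (\ref{eq:f}) imply $\|F_1-F_0\|^2\le C/n$.

By Lemma \ref{lem:stab}, $N_b^\alpha/n\to p_\alpha$ in $\psi^2$-probability. Hence, in probability,
\[
R_y^0=(1+o(1))\,\frac{p_0F_1^2+p_{-1}F_0^2}{p_0+p_{-1}} .
\]
It follows that $F_0,F_1\to1$ in probability, and therefore in mean. Consequently
\[
\langle T_i^x\rangle=\sqrt{2p_0p_1}\,(1,F_0+F_1)\to2\sqrt{2p_0p_1}=\sin\gamma .
\]
On the other hand, (\ref{eq:symbol}) and (\ref{eq:f}) give $\langle T_i^x\rangle=\sin\gamma\int e^xd\nu+o(1)$. So $\be$ concentrates on the positive $x$ axis. By (\ref{eq:f}), $\langle\mu_k^x\rangle\to\frac12$ and the state of each pair tends to $\phi_*$, which has the stated expectations.
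\end{proof}

\subsection{Long-range order in zero field}
\label{sec:zero}

A translation-invariant ground state is a translation-invariant state of the infinite lattice with minimal energy per cell at $h=0$, $V'=0$. Every limit of zero-field Gibbs states on tori, as $L\to\infty$ and the temperature tends to zero in either order, is of this kind.

\begin{theorem}\label{thm:zero}
Assume (\ref{eq:range}) and let $\eta>0$. There is $n_0$ such that, for $n\ge n_0$, every translation-invariant ground state $\langle\cdot\rangle_0$ satisfies
\[
\langle\mu_k^x\mu_l^x+\mu_k^y\mu_l^y\rangle_0\ge\tfrac14-\eta\qquad\text{for all }k\ne l .
\]
\end{theorem}

\begin{proof}
In this proof constants may depend on $n$, and configurations refer to the original spins 1/2. Put $A=\mu_k^x\mu_l^x+\mu_k^y\mu_l^y$. Average the state over permutations of the pairs on each bond and of the spins in each pair. This changes neither its energy nor $\langle A\rangle_0$.

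\emph{Step 1: $\langle A\rangle_0$ is determined by the diagonal distribution.} In a square $\Lambda$, write the reduced density matrix as $\sqrt{P(\sigma)P(\sigma')}\,\langle u_{\sigma'}|u_\sigma\rangle$ with unit vectors $u_\sigma$. Let $\pi$ exchange two interacting spins, and let $X_\pi$ be their flip-flop operator $S^+S^-+S^-S^+$. For $0\le\beta\le\frac12$ put
\[
P_\beta=(1-\beta)P+\beta P\circ\pi,\qquad
B_\pi(\beta)=\lim_{\Lambda}\sum_{\sigma\ne\pi\sigma}\sqrt{P_\beta(\sigma)P_\beta(\pi\sigma)} .
\]
By Cauchy-Schwarz, the sum does not decrease when other spins are discarded or randomly modified. So the limit exists, it is a lower bound for every $\Lambda$, and $B_\pi(0)\ge\langle X_\pi\rangle_0$.

Choose a periodic family of disjoint translates of $\pi$. Apply its members inside $\Lambda$ to $P$ independently, each with probability $\beta$. Take the square root of the result as a wave function, and tile the lattice with it. The diagonal energy changes by at most $C\beta$ per cell. Away from the edges of the tiles, the flip-flop expectation is at least $B_\pi(\beta)$ on the family and at least $(1-\beta)^2B_{\pi'}(0)$ on any other coupling $\pi'$. All transverse couplings are strictly ferromagnetic, so minimality of the energy gives
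\begin{equation}
B_\pi(\beta)\le\langle X_\pi\rangle_0+C\beta .
\label{eq:B}
\end{equation}

Take $\beta=9\epsilon$. No term of the sum decreases when $P$ is replaced by $P_\beta$. A term with $P(\pi\sigma)<\epsilon P(\sigma)$ increases by at least $\sqrt\epsilon\,P(\sigma)$. Therefore
\begin{equation}
\limsup_\Lambda P\{\sigma:P(\pi\sigma)<\epsilon P(\sigma)\}\le C\sqrt\epsilon .
\label{eq:quasi}
\end{equation}
At $\beta=0$, (\ref{eq:B}) says that $\sum_\sigma\sqrt{P(\sigma)P(\pi\sigma)}\,|u_\sigma-u_{\pi\sigma}|^2\to0$. With (\ref{eq:quasi}), this gives $|u_\sigma-u_{\pi\sigma}|\to0$ in probability.

By (\ref{eq:quasi}), $\pi$ also maps events of vanishing probability to events of vanishing probability. The convergence thus extends to any fixed product of such exchanges, including the exchange $\pi_{kl}$ of $\mu_k$ and $\mu_l$. Hence
\[
\langle A\rangle_0=\lim_\Lambda\tfrac12\sum_{\sigma\ne\pi_{kl}\sigma}\sqrt{P(\sigma)P(\pi_{kl}\sigma)} .
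\]

\emph{Step 2: a diagonal perturbation.} Define a diagonal operator $O$ by
\[
O(\sigma)=\frac12\Bigl[\frac{P(\pi_{kl}\sigma)+\epsilon}{P(\sigma)+\epsilon}\Bigr]^{1/2}
\quad\text{if }\sigma\ne\pi_{kl}\sigma,
\]
and $O(\sigma)=0$ otherwise. Each nontrivial $2\times2$ block of $O-A$ has positive trace and zero determinant, so $O\ge A$. By Step 1, $\langle O\rangle_0\le\langle A\rangle_0+\eta/2$ for large $\Lambda$ and small $\epsilon$. Averaging $O$ over the permutations above preserves both properties and makes it a symmetric function of the $\mu^z$ and $T^z$.

Let $V'=\kappa\sum_yO_y$ be a sum of translates of $O$. For small $\kappa>0$ it satisfies the conditions of Section \ref{sec:model}. Let $\langle\cdot\rangle'$ denote the corresponding ground state on the torus. The variational principle and the minimality of the energy of $\langle\cdot\rangle_0$ give
\[
\langle A\rangle'\le\langle O\rangle'\le\langle O\rangle_0+Ch/\kappa+o(1)\qquad(L\to\infty).
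\]
By Theorem \ref{thm:field}, both nodal spins are nearly polarized along $x$ in $\langle\cdot\rangle'$. Thus $\langle A\rangle'\ge\frac14-\eta/2$ for $n\ge n_0$, with $n_0$ independent of $k$, $l$ and $V'$. Letting $L\to\infty$ and then $h\downarrow0$ completes the proof.
\end{proof}

Let us compare these results with the Ising-Heisenberg limit. There the equal mixture of all DP states is a translation-invariant ground state with uncorrelated nodal spins. Theorem \ref{thm:zero} excludes any such state. The formerly free spins are almost fully correlated at all distances.

The short-range signature of the DP does persist. By Theorem \ref{thm:field}, the longitudinal pair correlation is close to $-\frac14\cos\gamma<0$, although every coupling is ferromagnetic. This expression tends to the DP value $-\frac14$ as $\lambda\to0$. The range (\ref{eq:range}) contains the whole region $\Delta>1+2J_{\rm I}/J$ occupied by the DP, and extends down to the boundary of the saturated phase.

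\section{Conclusion}
\label{sec:conc}

We have proved ground-state transverse order for a class of planar spin-1/2 Heisenberg ferromagnets with mixed easy-axis and easy-plane bonds. The disordered phase of \cite{SJ05} is therefore not a general feature of such models. For any nonzero transverse coupling and sufficiently many pairs per bond it is replaced by an ordered phase, in which the pairs keep their antiferromagnetic longitudinal correlation.

The threshold $n_0$ depends on the lattice and the couplings, and we have not estimated it. The proof does not reach the lattices with a single pair per bond, nor model B of \cite{SJ05}. We expect transverse order for $n=1$ as well, but that case remains open.

\end{document}
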